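# Oscillatory instability of the on-site vortex of the discrete Gross–Pitaevskii equation near the continuum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the on-site dark vortex of charge one in the two-dimensional defocusing discrete nonlinear Schrödinger equation. Cuevas, James, Kevrekidis and Law predicted from finite-lattice computations that, on the infinite lattice, it remains unstable as the continuum limit is approached. We prove that it is unstable for every sufficiently large coupling. The linearization has exactly one quartet of non-real eigenfrequencies, and this quartet tends to the origin in the limit. The lattice gives the translation mode an exponentially small negative energy, and the mode grows because it necessarily emits sound.

## 1. Introduction

Quantized vortices are basic excitations of repulsive Bose–Einstein condensates. In a deep optical lattice, such a condensate is modeled by the defocusing discrete nonlinear Schrödinger equation, which also describes light in defocusing waveguide arrays. In both settings one would like to know whether a vortex centered on a site stays there.

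Cuevas, James, Kevrekidis and Law [1] examined this question numerically. They found that the vortex of charge $S=1$ develops an oscillatory instability at a coupling of about $0.04$. On finite lattices it is eventually restabilized, but they predicted that on the infinite lattice the instability persists up to the continuum limit.

Later work treated vortex pairs numerically [2] and proved the existence of related rotating waves at weak coupling [3]. The analogous instability of one-dimensional dark solitons was found in [4], and its continuum limit was recently described by formal exponential asymptotics [5]. We know of no proof of the instability predicted in [1] at any coupling. Near the continuum limit there are two obstacles: the pinning energy is exponentially small, and the continuous spectrum has no gap.

We consider
$$i\dot\psi+C\Delta\psi-|\psi|^2\psi=0\qquad\text{on }\mathbb Z^2,$$
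where $C>0$ and $\Delta$ is the five-point Laplacian. Solutions $\psi=e^{-it}\phi$ satisfy
$$C\Delta\phi+\eta\phi=0,\qquad \eta=1-|\phi|^2. \tag{1}$$
An *on-site vortex* is a bounded solution $\phi_{n,m}=u_{n,m}+iv_{n,m}$ such that:

- $u$ is odd in $n$, even in $m$, and positive for $n>0$;
- $v$ is even in $n$, odd in $m$, and positive for $m>0$.

Up to a constant phase, this is the configuration of [1].

We identify $\mathbb C$ with $\mathbb R^2$ and write $J$ for the rotation by $\pi/2$. Perturbations $e^{-i\lambda t}w$, with $w$ now valued in $\mathbb C^2$ and the dot product bilinear, satisfy
$$Lw=-i\lambda Jw,\qquad Lw=-C\Delta w-\eta w+2(\phi\cdot w)\phi. \tag{2}$$

**Theorem 1.** *For every $C>0$ there is exactly one on-site vortex. It has charge $S=1$, satisfies $v_{n,m}=u_{m,n}$, and $|\phi|\to1$ at infinity. At each site it is continuous in $C$, and $1-4C\le|\phi|^2\le1$ away from the origin.*

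Thus there is a single branch starting at the anti-continuum limit. Our main result concerns its stability.

**Theorem 2.** *There is $C_1$ such that, for every $C\ge C_1$, problem (2) has exactly four non-real eigenvalues in $\ell^2$. They are simple and form a quartet $\pm\lambda,\pm\bar\lambda$ with $\operatorname{Re}\lambda\ne0$, and $\lambda\to0$ as $C\to\infty$. The vortex is nonlinearly unstable in $\ell^2$.*

The mechanism, growth of a negative energy mode through radiation, is known from ergoregion instabilities [6] and from numerical work on continuum vortices [7,8]. Section 2 constructs the vortex, Section 3 finds the negative energy mode, and Section 4 proves that it radiates. Section 5 lists what remains open.

## 2. Analytical method

### 2.1. Arbitrary coupling

*Proof of Theorem 1.* We use logarithmic cutoffs, that is, finitely supported $\chi\to1$ with $\sum|\nabla\chi|^2\to0$.

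Evaluating (1) where $|\phi|$ is near its supremum shows that bounded solutions have $|\phi|\le1$. For a vortex, $-C\Delta u=\eta u\ge0$ when $n>0$. Hence $\eta\le4C$ there, and $u(z')\le4u(z)$ for neighbors $z,z'$. Positivity of $u$ also gives
$$-C\Delta-\eta\ge0\quad\text{on functions supported in }n>0. \tag{3}$$
The same statements hold for $v$ and $m>0$.

*Existence.* Minimize $\sum(C|\nabla\phi|^2+\eta^2/2)$ on a centered square with boundary values $(n+im)/|n+im|$, among fields with the stated parities and $v_{n,m}=u_{m,n}$. Replacing $(u,v)$ by $(|u|\operatorname{sgn}n,|v|\operatorname{sgn}m)$ does not raise the energy. By the maximum principle we obtain a solution with $|\phi|\le1$, the stated signs, and (3) inside the square.

A pointwise limit over growing squares satisfies (1) and (3). Since (3) fails for $\eta\equiv1$, the limit is nonzero, and the maximum principle makes it a vortex.

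*Behavior at infinity.* For any limit of translates going to infinity, $\eta\ge0$ and $-C\Delta-\eta\ge0$ on all of $\mathbb Z^2$. Testing with $\chi$ gives $\eta=0$, so the limit is bounded and harmonic, hence constant. Thus $|\phi|\to1$ and $\nabla\phi\to0$. Since $\phi_{n,m}$ lies in the same quadrant as $(n,m)$, the charge is one.

*Uniqueness.* We adapt the quotient argument of Brezis and Oswald [9]. Let $\tilde\phi$ be a second vortex. For an edge $zz'$ in $n>0$ put
$$f=\frac u{\tilde u}-\frac{\tilde u}u,\qquad W=u_z\tilde u_{z'}-\tilde u_zu_{z'},\qquad D=W(f_z-f_{z'})=W^2\Big(\frac1{u_zu_{z'}}+\frac1{\tilde u_z\tilde u_{z'}}\Big).$$
The bound on neighboring values gives $|Wf|\le2\sqrt D$ at both endpoints. By (1),
$$\sum_{n>0}\chi^2(u^2-\tilde u^2)(\eta-\tilde\eta)=C\sum_{\rm edges}W(\chi_z^2f_z-\chi_{z'}^2f_{z'})\ge\frac C4\sum_{\rm edges}(\chi_z^2+\chi_{z'}^2)D-8C\sum|\nabla\chi|^2.$$
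Add the same inequality for $v$, with $\chi$ symmetric. The left sides sum to $-\frac12\sum\chi^2(\eta-\tilde\eta)^2$. Letting $\chi\to1$ gives $D=0$ and $\eta=\tilde\eta$. So $u/\tilde u$ and $v/\tilde v$ are constant, and evaluation on the axes shows that both equal one. Continuity in $C$ follows from uniqueness and the limit argument above. ∎

### 2.2. Strong coupling

From now on the lattice is $h\mathbb Z^2$, with $h=C^{-1/2}$, points $z=(x,y)$, $r=|z|$ and $\langle z\rangle=(1+r^2)^{1/2}$. We write $\Delta_h=C\Delta$. Lattice gradients are difference quotients, and sums and norms carry the weight $h^2$. Constants in $\lesssim$ do not depend on $h$. The smooth radial cutoff $\chi_R$ equals $1$ for $r\le R$ and $0$ for $r\ge2R$, and $\chi_R^2+\tilde\chi_R^2=1$.

Let $\Phi=\rho(r)e^{i\theta}$ be the continuum vortex. Its profile is the unique one with $\rho(0)=0$, $\rho\ge0$ and $\rho(\infty)=1$, and [10,11]
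$$1-\rho^2=r^{-2}+O(r^{-4}),\qquad \rho'=O(r^{-3}).$$
Also $|\partial^j\Phi|\lesssim\langle z\rangle^{-j}$, by Lemma 4 below.

Let $Q$ be the Hermitian form of $L$, and $Q_0$ that of the lattice operator $L_0$ obtained by replacing $\phi$ with $\Phi$. Let $Q_\infty$ be the continuum form. The energy norm is
$$\|w\|_E^2=\|\nabla w\|^2+\|\Phi\cdot w\|^2+\|w/\langle z\rangle\|^2.$$
We use the theorem of del Pino, Felmer and Kowalczyk [12]: *on functions with finite continuum energy norm, $Q_\infty\ge0$, with equality only on the span of $\partial_x\Phi$ and $\partial_y\Phi$.*

Among lattice functions with finite energy norm, let $\mathcal S$ consist of those with the parities of $\phi$, and $\mathcal E$ of those with $w(-z)=w(z)$. Finitely supported functions are dense in both spaces.

**Lemma 1.** *Put $(\nu,s)=(3,3/2)$ in $\mathcal S$ and $(\nu,s)=(3/4,3/4)$ in $\mathcal E$. There are $c,R_0>0$ such that, for $h\le1$,*
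$$Q_0(w)\ge\nu\|w/\langle z\rangle\|^2+c\|w\|_E^2-c^{-1}\|w\|_{r\le R_0}^2. \tag{4}$$
*For $\omega=\min(\langle z\rangle^s,N)$, uniformly in $N$,*
$$\|\omega w\|_E^2\lesssim\operatorname{Re}Q_0(w,\omega^2w)+\|w\|_{r\le R_0}^2. \tag{5}$$

*Proof.* We may take $w$ real and finitely supported. First suppose that it vanishes for $r\le R$, and write $w=\zeta e^{i\theta}$ with $\zeta=\beta+i\alpha$. On an edge along which $\theta$ increases by $\vartheta=O(h/r)$,
$$|w'-w|^2=\cos\vartheta\,|\zeta'-\zeta|^2+(1-\cos\vartheta)(|\zeta|^2+|\zeta'|^2)+2\sin\vartheta\,[(\beta+\beta')(\alpha'-\alpha)-(\beta'\alpha'-\beta\alpha)].$$
The second term contributes $\sum(r^{-2}+O(r^{-3}))|\zeta|^2$, which cancels the potential $1-\rho^2$ to leading order. After summation by parts, the third contributes $O\big(\sum|\beta|(|\nabla\alpha|/r+|\alpha|/r^2)\big)$. So for any $\varepsilon>0$ and large $R$,
$$Q_0(w)\ge(1-\varepsilon)\|\nabla\zeta\|^2+\|\beta\|^2-\varepsilon\|\alpha/r\|^2.$$

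In $\mathcal S$, $\alpha$ vanishes on both axes, and in $\mathcal E$ it is odd. Its piecewise linear interpolant has Dirichlet integral $\|\nabla\alpha\|^2$. Wirtinger's inequality on circles therefore gives $\|\nabla\alpha\|^2\ge(4-\varepsilon)\|\alpha/r\|^2$ and $\|\nabla\alpha\|^2\ge(1-\varepsilon)\|\alpha/r\|^2$, respectively. This proves (4) for such $w$.

In general use the localization identity
$$\operatorname{Re}Q_0(w,\omega^2w)=Q_0(\omega w)-\sum_{\rm edges}|\nabla\omega|^2\operatorname{Re}(w\cdot\bar w'). \tag{6}$$
With $\omega=\chi_R$ and $\omega=\tilde\chi_R$ it gives (4). With the weight of the lemma it gives (5), because $s^2<\nu$. ∎

**Lemma 2.** *Let $h_j\to0$, and let $w_j$ lie in $\mathcal S$ or in $\mathcal E$, with $\|w_j\|_E=1$ and $\limsup Q_0(w_j)\le0$. Then a subsequence of the interpolants converges in $L^2_{\rm loc}$ to some $Z=c_x\partial_x\Phi+c_y\partial_y\Phi\ne0$, and*
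$$\lim_{R\to\infty}\limsup_j\|\tilde\chi_Rw_j\|_E=0. \tag{7}$$

*Proof.* A subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to some $Z$ of finite energy norm. By (4), $Z\neq0$. Using (6), lower semicontinuity and (4), we find for large $R$
$$Q_\infty(\chi_RZ)+c\limsup_j\|\tilde\chi_Rw_j\|_E^2\lesssim\int_{r\ge R-1}|Z|^2r^{-2}.$$
Both terms on the left are nonnegative. Let $R\to\infty$ and apply [12]. ∎

**Lemma 3.** *For small $h$, $\phi=\Phi+a$ with $\|\langle z\rangle^{3/2}a\|_E\lesssim h^2$. Moreover,*
$$|a|\lesssim h^{3/2}\langle z\rangle^{-1},\qquad|\nabla a|+|\Phi\cdot a|\lesssim h\langle z\rangle^{-3/2},\qquad|Q(w)-Q_0(w)|\lesssim h^{3/2}\|w\|_E^2.$$

*Proof.* The translation modes are even, while elements of $\mathcal S$ are odd. So Lemma 2 shows that $Q_0\gtrsim\|\cdot\|_E^2$ on $\mathcal S$. Put $\omega=\langle z\rangle^{3/2}$. By the Lax–Milgram lemma and (5), the equation $L_0a=f_1\Phi+f_2$ has a solution in $\mathcal S$ with $\|\omega a\|_E\lesssim\|\omega f_1\|+\|\omega\langle z\rangle f_2\|$.

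We must solve
$$L_0a=\mathcal R-\mathcal N(a),\qquad \mathcal N(a)=(a\cdot a)\Phi+(2\Phi\cdot a+a\cdot a)a,$$
where $\mathcal R=(\Delta_h-\partial_x^2-\partial_y^2)\Phi=O(h^2\langle z\rangle^{-4})$. Summing the differences of $|w|^2/\langle z\rangle$ along a row gives
$$\sup\langle z\rangle^{-1/2}|w|\lesssim h^{-1/2}\|w\|_E. \tag{8}$$
Hence $\sup\langle z\rangle|a|\lesssim h^{-1/2}\|\omega a\|_E$. In the above norms, $\mathcal N$ therefore has Lipschitz constant $O(h^{3/2})$ on a ball $\|\omega a\|_E\lesssim h^2$. The contraction principle gives $a$.

The pointwise bounds follow from (8) and $\sup|f|\le h^{-1}\|f\|$. Since $a_1$ vanishes at $x=0$, they give $|a_1|\lesssim h|x|/\langle z\rangle$, whereas $|\Phi_1|\gtrsim|x|/\langle z\rangle$. The second component is similar, so $\Phi+a$ is the on-site vortex.

Finally, $\sum|\Phi\cdot a||w|^2\le\|\omega\,\Phi\cdot a\|\,\|w/\langle z\rangle\|\sup\langle z\rangle^{-1/2}|w|\lesssim h^{3/2}\|w\|_E^2$. The other terms of $Q-Q_0$ are controlled by the bound on $|a|$. ∎

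In particular, Lemmas 1 and 2 hold for $Q$ when $h$ is small. Also $\|a\|+\|\Delta_ha\|\lesssim h^2$ and $|\eta|\lesssim\langle z\rangle^{-3/2}$.

## 3. The negative energy mode

Let $G=2\pi/h$. The energy of the translation mode turns out to be a Fourier coefficient at the frequency $G$. Working in the Fourier domain is standard for such exponentially small effects [13,14]. Here we obtain the sign from positivity.

### 3.1. The continuum vortex in a complex strip

**Lemma 4.** *We have $\Phi=(x,y)\,g(x^2+y^2)$, where*
$$g(s)=\int_0^\infty e^{-st}\,\Gamma(t)\frac{dt}{\sqrt{\pi t}},\qquad0\le\Gamma\le1.$$
*There is $\tau\in(0,\infty)$ such that the integral converges for $\operatorname{Re}s>-\tau^2$. Near $-\tau^2$, $g$ continues to the sector $|\arg(s+\tau^2)|\le2\pi/3$, and there $g(s)\sim2\sqrt2/(s+\tau^2)$.*

*Proof.* Let $\mathcal C$ be the set of profiles $P(r)=r\int e^{-r^2t}\Gamma(t)\,dt/\sqrt{\pi t}$ with $\Gamma$ nonincreasing from $1$ to $0$. These are the averages of the functions $\operatorname{erf}(r\sqrt t)$. By Bernstein's theorem [15], they are exactly the profiles with $P(0)=0$, $P(\infty)=1$ and $P'$ completely monotone in $r^2$.

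For $P\in\mathcal C$,
$$P^2=r^2\int_0^\infty e^{-r^2t}\Gamma_2(t)\,dt,\qquad\Gamma_2(t)=\frac1\pi\int_0^1\frac{\Gamma(tb)\Gamma(t-tb)}{\sqrt{b(1-b)}}\,db.$$
Since $\Gamma_2$ is nonincreasing from $1$ to $0$, the function $1-P^2$ is completely monotone in $r^2$. Hence $(3P-P^3)/2\in\mathcal C$, its derivative being $\frac32(1-P^2)P'$.

The planar heat flow for time $b$, acting on $Pe^{i\theta}$, replaces $\Gamma(t)$ by $(1-4bt)_+^{1/2}\,\Gamma(t/(1-4bt))$. So the iteration
$$P_{j+1}e^{i\theta}=(2-\partial_x^2-\partial_y^2)^{-1}\big[(3P_j-P_j^3)e^{i\theta}\big],\qquad P_0=1,$$
has $P_j\in\mathcal C$ for $j\ge1$. It preserves order and decreases to a solution between $\rho$ and $1$, which must be $\rho$. Helly's theorem gives the representation.

A Laplace transform of a nonnegative function is singular at its abscissa of convergence [15]. As $g$ is analytic at $0$, the abscissa is $-\tau^2$ with $0<\tau\le\infty$.

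The function $f(\sigma)=\sigma g(-\sigma^2)$ has nonnegative Taylor coefficients and solves $f''+f'/\sigma-f/\sigma^2=f+f^3$. Thus
$$\sigma^2f'^2=f^2+\sigma^2(f^2+f^4/2)-\int_0^\sigma s(2f^2+f^4)\,ds.$$
Convexity gives $f'^2\ge f^4/3$, so $\tau<\infty$. Also $f\to\infty$ at $\tau$, since otherwise the equation would continue $f$ analytically. The integral is then $o(f^4)$, so $f'\sim f^2/\sqrt2$ and $f\sim\sqrt2/(\tau-\sigma)$.

As $\varepsilon\to0$, the equation for $\varepsilon f(\tau-\varepsilon\zeta)$ tends to $f''=f^3$, and its data at $\zeta=1$ tend to those of $\sqrt2/\zeta$. Continuous dependence along the arcs $|\zeta|=1$, $|\arg\zeta|\le3\pi/4$ gives the sectorial statement. ∎

For $0\le\sigma<\tau$ write
$$f^\sigma(x,y)=f(x-i\sigma,y),\qquad d=\tau-\sigma,\qquad\delta=\min(1,d+|x|+y^2).$$
The number $(x-i\sigma)^2+y^2+\tau^2$ has real part at least $\tau d+x^2+y^2$ and imaginary part $-2\sigma x$. Where it is small we use Lemma 4 and Cauchy's estimates. Elsewhere we use $|g^{(l)}(s)|\le|g^{(l)}(\operatorname{Re}s)|$. This gives
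$$|\partial_x^l\partial_y^j\Phi^\sigma|\lesssim\delta^{-1-l-j/2}\langle z\rangle^{-l-j},\qquad\sup|\Phi_1^\sigma|\le\frac{\sqrt2+o(1)}d\quad(d\to0). \tag{9}$$
For $\Phi_2$ the first bound has an extra factor $\delta^{1/2}$.

In the rest of this section functions live on $\mathbb R\times h\mathbb Z$, with $\|f\|^2=h\sum_y\int|f|^2dx$. A hat denotes the unitary Fourier transform in $x$, so that $\|f^\sigma\|=\|e^{\sigma k}\hat f\|$. For $d\ge h$ and $p>3/4$ we have $\|\delta^{-p}\|_{r\le1}\lesssim d^{3/4-p}$.

By Lemma 4, for $k>0$ we have $\hat\Phi_1=-iU$ with $U>0$, and $\hat\Phi_2=V$ has the sign of $y$. Using a smooth even partition of unity, split $\Phi=\Phi^0+\Phi^++\Phi^-$ into frequencies $|k|\le2$, $k\ge1$ and $k\le-1$. Let $U^+,V^+$ be the corresponding parts of $U,V$.

The function $(\Phi^0)^\sigma$ is uniformly bounded, being a convolution of $\Phi$ with a Schwartz function. So is $(\Phi^-)^\sigma$, because $\partial_x^2\Phi$ is bounded in $L^2$ on each row. Evaluating $(\Phi^+)^\sigma$ at $x=0$ and using the signs of $U$ and $V$, we get on every row
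$$\frac1{\sqrt{2\pi}}\int e^{\sigma k}U^+dk\le\frac{\sqrt2+o(1)}d,\qquad\int e^{\sigma k}|V^+|\,dk\lesssim\frac1d. \tag{10}$$

We shall also use Taylor's formula,
$$e^{\sigma k}=1+\sigma k+\int_0^\sigma(\sigma-s)k^2e^{sk}\,ds. \tag{11}$$
With $\|\partial_x^2\Phi_1^\sigma\|\lesssim d^{-9/4}$ and $\|\partial_x^2\Phi_2^\sigma\|\lesssim d^{-7/4}$, it yields
$$\|e^{\sigma k}U^+\|\lesssim d^{-1/4},\qquad\|e^{\sigma k}V^+\|\lesssim1. \tag{12}$$

### 3.2. The lattice correction

Extend $a$ to real $x$ with frequencies in $|k|\le G/2$. Put
$$F=\mathcal R-\mathcal Va-\mathcal N(a),\qquad\mathcal V=(\Phi\cdot\Phi-1)I+2\Phi\Phi^T.$$
Since $-\Delta_ha=F$ at lattice points, Poisson summation gives, for $|k|<G/2$,
$$(\kappa(k)-\Delta_y)\hat a=\hat F+\hat F^\flat,\qquad\hat F^\flat(k)=\sum_{j\ne0}\hat F(k+jG). \tag{13}$$
Here $\kappa(k)=4h^{-2}\sin^2(kh/2)$, and $\Delta_y$ is the second difference quotient in $y$. The operator $(\kappa-\Delta_y)^{-1}$ preserves positivity and has norm at most $1/\kappa$.

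For real $f$ and any splitting $f^\sigma=f_1+f_2$, the aliased part satisfies
$$\|e^{\sigma k}\hat f^\flat\|_{0<k<G/2}\lesssim\begin{cases}h\|\partial_xf^\sigma\|&\text{for all }\sigma,\\ \|f_1\|_{\ell^2_yL^1_x}+\|f_2\|&\text{for }\sigma\ge\tau/2.\end{cases} \tag{14}$$
The first bound is the Cauchy–Schwarz inequality in $j$. For the second, note that $|\hat f|$ is even in $k$. The factors $e^{-\sigma(|k+jG|-k)}$ have summable $L^2$ and $L^\infty$ norms on $(0,G/2)$, uniformly in $h$.

**Lemma 5.** *Let $p\in\{11/5,9/4\}$ and $A\ge100$. Let $X,Y\ge0$ on $(0,G/2)$ satisfy $\kappa X\le Y$ and $\|(1+k)X\|_{L^2}\le c_1h^2$. Put $N(\sigma)=\|e^{\sigma k}X\|_{L^2}$ and $N_1(\sigma)=\|e^{\sigma k}Y\|_{L^2}$. Suppose that on $[0,\sigma_1]$, where $\sigma_1\le\tau-Ah$,*
$$N_1\le(7d^{-2}+c_1)N+c_1h^2d^{-p-2}.$$
*Then, for small $h$, $N\le Bh^2d^{-p}$ on this interval, with $B$ depending only on $c_1$.*

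*Proof.* Use (11), the inequality $1/\kappa\le k^{-2}+h^2/4$, and Minkowski's inequality:
$$N(\sigma)\le ch^2+\int_0^\sigma(\sigma-s)N_1(s)\,ds+\frac{h^2}4N_1(\sigma).$$
Fix $d_0$ with $c_1d_0^2\le0.02$. For $d\ge d_0$, Gronwall's inequality gives $N\lesssim h^2$. For $d\le d_0$ use
$$\int_{-\infty}^\sigma(\sigma-s)(\tau-s)^{-p-2}ds=\frac{d^{-p}}{p(p+1)},\qquad p(p+1)\ge7.04.$$
The supremum $B$ of $d^pN/h^2$ then obeys $B\le c+\big(\frac{7.02}{7.04}+\frac{7.02}{4A^2}\big)B$. The bracket is less than one. ∎

For $0<k<G/2$ write $\hat a_1=-iH$. The function $H$ is real because $a_1$ is odd in $x$. Let $H_\pm=\max(\pm H,0)$, and put
$$M(\sigma)^2=\|a^\sigma\|^2+h\|D_ya^\sigma\|^2,$$
where $D_y$ is the forward difference quotient. The Sobolev inequality in $y$ and the bounded frequency range give
$$\sup_y\|a^\sigma(\cdot,y)\|_{L^2}\lesssim h^{-1/4}M,\qquad\sup_y\int e^{\sigma k}|\hat a|\,dk\lesssim h^{-3/4}M. \tag{15}$$

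The next lemma says that $a$ becomes as large as $\Phi^+$ when $d\approx h$, but that its leading part has the same Fourier sign.

**Lemma 6.** *There is $A$ such that, for small $h$ and $Ah\le d\le\tau$,*
$$M\lesssim h^2d^{-9/4},\qquad\|a_2^\sigma\|+\|e^{\sigma k}H_-\|\lesssim h^2d^{-11/5}.$$

*Proof.* Negative frequencies contribute only $O(h^2)$ to these norms, so we work with $0<k<G/2$. The initial bound in Lemma 5 follows each time from $\|a\|+\|\Delta_ha\|\lesssim h^2$.

*Step 1: the bound on $M$.* Suppose that $M\le\varepsilon h^{3/4}/d$ on $[0,\sigma_1]$, where $\varepsilon$ is a small fixed number. By (15), $|a^\sigma|\lesssim\varepsilon/d$, and the $L^2$ norm of $a^\sigma$ on each row is $O(\varepsilon d^{-1/2})$. By (9),
$$|\mathcal R^\sigma|+\sqrt h\,|D_y\mathcal R^\sigma|\lesssim h^2\delta^{-5}\langle z\rangle^{-4},\qquad|\mathcal V^\sigma|\lesssim\delta^{-2},\qquad\sqrt h\,|D_y\mathcal V^\sigma|\lesssim A^{-1/2}\delta^{-2}.$$
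The matrix norm of $\mathcal V^\sigma$ is at most $(6+o(1))d^{-2}$. So, in the norm defining $M$, the size of $F$ is at most
$$\big(6+o(1)+c\varepsilon+cA^{-1/2}\big)d^{-2}M+ch^2d^{-17/4}.$$

In the same norm, the size of $F^\flat$ is
$$O(d^{-3/2}M+h^2d^{-15/4}). \tag{16}$$
For $\sigma\le\tau/2$ this is the first case of (14). For $\sigma\ge\tau/2$, take as $f_2$ the part of $-\mathcal V^\sigma a^\sigma$ in $|x|>1$, which has norm $O(M)$. Estimate the rest in $\ell^2_yL^1_x$ by Cauchy–Schwarz on each row. Here $\delta^{-2}1_{|x|\le1}$ and $a^\sigma/d$ have row norms $O(d^{-3/2})$, and $\mathcal R$ contributes $O(h^2d^{-15/4})$. The same estimates apply to $\sqrt hD_yF$.

For small $\varepsilon$ and large $A$, Lemma 5 applies to (13) with $p=9/4$ and with $c_1$ independent of $A$. Hence $M\lesssim h^2d^{-9/4}\le A^{-5/4}h^{3/4}/d$. For large $A$ this improves the assumption, so by continuity it holds for all $d\ge Ah$. We fix $A$. The bound (16) is now $O(h^2d^{-15/4})$.

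*Step 2: the second component.* Writing $\phi$ for $\Phi+a$, we have
$$F_2=\mathcal R_2-(\phi\cdot\phi-1)a_2-(\phi\cdot\phi-\Phi\cdot\Phi)\Phi_2.$$
The extra factor $\delta^{1/2}$ for $\Phi_2$ in (9) gives $\|F_2^\sigma\|\le(3d^{-2}+c)\|a_2^\sigma\|+ch^2d^{-15/4}$. Lemma 5 with $p=11/5$ bounds $a_2$.

*Step 3: the negative part of $H$.* Let $a_1^\pm$ be the positive and negative frequency parts of $a_1$. Up to an error whose norm on the line $\operatorname{Im}x=-\sigma$ is $O(h^2d^{-21/5})$,
$$F_1=(\Delta_x-\partial_x^2)\Phi_1-\big[(\Phi_1^++a_1^+)^3-(\Phi_1^+)^3\big]. \tag{17}$$
Indeed, the omitted terms are as follows.

- The $y$-part of $\mathcal R_1$ and the linear term $a_1$ have norm $O(h^2d^{-9/4})$.
- The term $a_1\Phi_2^2+\phi_1(2\Phi_2+a_2)a_2$ has norm $O(M/d+d^{-2}\|a_2^\sigma\|)$.
- Terms containing $a_1^-$ have norm $O(h^2d^{-2})$.
- The remaining terms contain $a_1^+$ and the bounded factor $\Phi_1^0+\Phi_1^-$, and have norm $O(M/d)$.

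For $k>0$, the Fourier transform of the right side of (17) is $-i$ times
$$(k^2-\kappa)U+\frac1{2\pi}\big[(U^++H)^{*3}-(U^+)^{*3}\big]\ \ge\ -\frac3{2\pi}(U^++|H|)^{*2}*H_-.$$
We used $k^2\ge\kappa$, $U\ge0$, and the expansion of $(U^++H_+-H_-)^{*3}$.

By Young's inequality, (10) and (15), the last expression has weighted norm at most $(7d^{-2}+c)\|e^{\sigma k}H_-\|$. Since $(\kappa-\Delta_y)^{-1}$ preserves positivity, Lemma 5 applies to $X=\|H_-(k,\cdot)\|_{\ell^2_y}$ with $p=11/5$. ∎

### 3.3. The energy of the translation mode

Let $\tilde\phi$ be the interpolant of $\phi$ in $x$ with frequencies $|k|\le G/2$. It is $\Phi^0$ plus the usual interpolant of the square summable function $\phi-\Phi^0$. Let $T$ be the restriction of $\partial_x\tilde\phi$ to the lattice. Then $T\in\mathcal E$, because $T-\partial_x\Phi\in\ell^2$.

**Proposition 7.** *For small $h$, the number $-Q(T)$ lies between two positive multiples of $h^{-9/2}e^{-2\pi\tau/h}$.*

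*Proof.* Put $W(\phi)=(1-\phi\cdot\phi)^2/4$, so that $\Delta_h\phi=W'(\phi)$. Second derivatives and differences of $\tilde\phi$ are square summable, and Parseval's identity gives $\|\nabla T\|^2=\sum\Delta_h\phi\cdot\partial_x^2\tilde\phi$. Therefore
$$Q(T)=\sum\big[W'(\phi)\cdot\partial_x^2\tilde\phi+W''(\phi)T\cdot T\big]=\sum\partial_x^2\,W(\tilde\phi).$$
On each row, $W(\tilde\phi)$ is even and integrable, with frequencies in $[-2G,2G]$. Poisson summation and a shift of contour to $\sigma=\tau-Ah$ give
$$Q(T)=-\tfrac12G^2e^{-\sigma G}I,\qquad I=h\sum_y\int(1-\tilde\phi^\sigma\cdot\tilde\phi^\sigma)^2e^{-iGx}\,dx.$$

Write $\tilde\phi^\sigma=(p,0)+q+(\Phi^0)^\sigma$, where
$$\hat p=-iP,\qquad P=e^{\sigma k}(U^++H_+)\,1_{(0,G/2)}\ge0.$$
The remainder $q$ collects $H_-$, $a_2$, $V^+$, the negative frequencies and the aliases of $\Phi$. By the proof of (14), these aliases have norm $\lesssim h^2\|\partial_x^2\Phi^\sigma\|_{\ell^2_yL^1_x}\lesssim h^2d^{-7/4}\lesssim1$. Thus (10), (12), (15) and Lemma 6 give
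$$\|p\|\lesssim h^{-1/4},\qquad\|q\|\lesssim h^{-1/5},\qquad|p|+|q|\lesssim h^{-1}.$$

Expand the integrand. Terms with fewer than two factors from $p,q$ have frequencies at most $G/2+6$ and do not contribute. In the other terms, estimate two factors in $L^2$ and the rest in $L^\infty$. We obtain $I=O(h^{-5/2})$ and
$$I=\frac h{2\pi}\sum_yP^{*4}(G,y)+O(h^{-49/20}).$$

It remains to bound $P$ from below. By Lemma 4 and (9),
$$h^3(\partial_x^2\Phi_1^\sigma)(hx',\sqrt h\,y')\longrightarrow\partial_{x'}^2\,\frac{-i\sqrt2}{A+y'^2/(2\tau)-ix'}$$
in $L^1(dx')$, uniformly for $|y'|\le1$. Taking Fourier transforms,
$$e^{\sigma k}U(k,y)=2\sqrt\pi\,e^{-kh(A+y'^2/(2\tau))}+o(1)$$
uniformly for $G/8\le k\le3G/8$ and $|y|\le\sqrt h$. On these rows $P^{*4}(G,y)\gtrsim G^3$, and on all others it is nonnegative. Hence $I\gtrsim h^{-5/2}$. ∎

## 4. Radiation and instability

Let $K(w,f)=\sum(-iJw)\cdot\bar f$ be the Hermitian Krein form. An eigenvector satisfies $Q(w,f)=\lambda K(w,f)$. In particular, $Q(w)=K(w,w)=0$ if $\lambda$ is not real.

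The next lemma is a version of Pontryagin's theorem on nonpositive eigenvectors. We prove it directly because $L$ has no spectral gap.

**Lemma 8.** *For small $h$, every subspace of $\mathcal E$ on which $Q\le0$ has dimension at most two. Problem (2) has an even eigenvector $w\in\ell^2$ with $\lambda\ne0$ and $Q(w)\le0$.*

*Proof.* A three-dimensional nonpositive subspace would contain a vector orthogonal to $\chi_1\partial_x\Phi$ and $\chi_1\partial_y\Phi$. Along a sequence $h\to0$, this contradicts Lemma 2.

The reflection $w(x,y)\mapsto(w_1,-w_2)(x,-y)$ commutes with $L$. The vector $T$ is even under it, and the analogous vector $T'$ for the $y$ direction is odd. So $Q$ is negative definite on the span of $T$ and $T'$. It follows that $L$ has no kernel in $\mathcal E$, since a null vector would enlarge this span to a three-dimensional nonpositive subspace.

Restrict $L$ to even functions on a large square with Dirichlet conditions. By density it has a negative direction. The matrix $-iJL$ is symmetric for $Q$, and it has an eigenvector with $Q\le0$. Otherwise its eigenvalues would be real and semisimple, because eigenvectors with non-real eigenvalue or heading a Jordan chain have $Q=0$. The eigenspaces would then be $Q$-orthogonal and positive, forcing $Q>0$.

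Normalize these eigenvectors in $\|\cdot\|_E$ and let the square grow, with $h$ fixed. The eigenvalues are bounded by $\|L\|$. By (4), a subsequence has a nonzero pointwise limit $w\in\mathcal E$ that solves (2). The form $Q+c^{-1}\|\cdot\|_{r\le R_0}^2$ is nonnegative and hence weakly lower semicontinuous, so $Q(w)\le0$. As $L$ has no kernel, $\lambda\ne0$. Finally $Lw\in\ell^2$ by Lemma 3, so $w\in\ell^2$. ∎

Consider any sequence $h\to0$ of even $\ell^2$ eigenvectors with $Q(w)\le0$ and $\|w\|_E=1$. By Lemma 2 we may assume that $w\to Z=c_x\partial_x\Phi+c_y\partial_y\Phi\ne0$. Choose a smooth compactly supported $f$ with $K(Z,f)\ne0$. Since $\lambda K(w,f)=Q(w,f)\to Q_\infty(Z,f)=0$, we have
$$\lambda\to0. \tag{18}$$

**Proposition 9.** *For small $h$, no even eigenvector $w\in\ell^2$ with $Q(w)\le0$ has a real eigenvalue.*

*Proof.* Suppose there is a sequence as above with $\lambda$ real. By the proof of Lemma 8, $\lambda\neq0$. We test the equation against a sound wave of frequency $\lambda$. In this proof, $o(1)$ refers to the limit $h\to0$ followed by $R\to\infty$.

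*Step 1: the size of $w$.* Testing (2) with $-iJw$ gives $|\lambda|\|w\|^2\lesssim1+\sum|\phi\cdot w||w|$. Split the sum at $r=R$ and use (7):
$$|\lambda|\|w\|^2\le c_R+o(1)\|w\|.$$
Multiplying by $|\lambda|$ and using (18), we conclude that $\|\lambda w\|\to0$.

*Step 2: the sound wave.* Define $k_0>0$ by $k_0^2(k_0^2+2)=\lambda^2$, so that $k_0$ is comparable to $|\lambda|$. For $|s|\le1/2$, let $l(s)$ be the smallest positive solution of $\kappa(k_0s)+\kappa(l)=k_0^2$. It is comparable to $k_0$. Set
$$\xi(x,y)=\int_{-1/2}^{1/2}\cos(k_0sx)\,\frac{\sin(l(s)y)}{l(s)}\,ds.$$
Then $-\Delta_h\xi=k_0^2\xi$, and $\nabla\xi\to(0,1)$ locally uniformly. Direct estimation and Plancherel's theorem on each row give
$$|\xi|\le r,\qquad|\nabla\xi|\lesssim1,\qquad|\nabla^2\xi|\lesssim k_0,\qquad\|\nabla^j\xi\|^2_{r\le N}\lesssim Nk_0^{2j-3}\quad(j\le2,\ N\ge1).$$
Dyadic summation yields
$$\|\nabla\xi/r\|_{r\ge1/k_0}\lesssim1,\qquad\|\langle z\rangle^{-3/2}\xi\|\lesssim k_0^{-1/2},\qquad\|\nabla^2\xi/\langle z\rangle\|\lesssim1.$$
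We also have
$$|\lambda|\sum_{r\le2/k_0}\frac{|w|}{\langle z\rangle}+|\lambda|\sum_{r\ge1/k_0}\frac{|w||\nabla\xi|}{\langle z\rangle}=o(1). \tag{19}$$
Indeed, the region $r\le2R$ contributes $O(|\lambda|R)$. The rest of the first sum is $O(\|\tilde\chi_Rw\|_E)$, and the second sum is $O(\|\lambda w\|)$.

*Step 3: an exact identity.* Put
$$\Xi(z)=h^{-2}\sum_{z'\sim z}(\phi(z')-\phi(z))(\xi(z')-\xi(z)),$$
where the sum is unweighted and runs over the four neighbors. Equation (1) gives
$$L(\xi J\phi)=k_0^2\xi J\phi-J\Xi,\qquad L(\xi\phi)=(k_0^2+2-2\eta)\xi\phi-\Xi.$$
Let $\alpha=J\phi\cdot w$ and $\beta=\phi\cdot w$. Test (2) with $\chi_N\xi J\phi$ and with $\chi_N\xi\phi$:
$$\sum\chi_N(k_0^2\alpha+i\lambda\beta)\xi=\sum\chi_N\,w\cdot J\Xi+\text{error},$$
$$\sum\chi_N\big((k_0^2+2)\beta-i\lambda\alpha\big)\xi=\sum\chi_N(w\cdot\Xi+2\eta\beta\xi)+\text{error}.$$
For fixed $h$ the errors are $O(N^{-1/2}\|w\|)$. The first left side is $i\lambda/(k_0^2+2)$ times the second. Letting $N\to\infty$,
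$$\sum w\cdot J\Xi=\frac{i\lambda}{k_0^2+2}\sum(w\cdot\Xi+2\eta\beta\xi). \tag{20}$$
We have $|\Xi|\lesssim|\nabla\xi|/\langle z\rangle$ and $|\eta|\lesssim\langle z\rangle^{-3/2}$. So the right side of (20) tends to zero by Step 2.

*Step 4: the left side.* Let $D\xi$ be the centered difference gradient. Taylor's formula and Lemma 3 give
$$\Xi=2(D\xi\cdot\nabla)\Phi+\Xi',\qquad\|\langle z\rangle\Xi'\|\lesssim h^2.$$
For $r\ge1$ we have $(D\xi\cdot\nabla)\Phi=\gamma J\Phi+O(r^{-3})$, where $\gamma=D\xi\cdot\nabla\theta$. Hence
$$\sum w\cdot J\Xi=2\sum\chi_R\,w\cdot J(D\xi\cdot\nabla)\Phi-2\sum(1-\chi_R)\gamma\,\Phi\cdot w+O(h^2+R^{-1}). \tag{21}$$

We claim that the second sum is $o(1)$. Write $(1-\chi_R)\gamma=\gamma_1+\gamma_2$ with $\gamma_2=(1-\chi_{1/k_0})\gamma$. Since $\|\gamma_2\|\lesssim1$, its contribution tends to zero by (7).

The function $\gamma_1$ is supported in $R\le r\le2/k_0$, with $|\gamma_1|\lesssim r^{-1}$ and $|\nabla\gamma_1|\lesssim r^{-2}$. Using $L-L_0=O(|a|)$ and $\|a\|\lesssim h^2$, we find
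$$Q(w,\gamma_1\Phi)=2\sum\gamma_1\,\Phi\cdot w+O(R^{-1}+h^2).$$
On the other hand, $Q(w,\gamma_1\Phi)=\lambda K(w,\gamma_1\Phi)=o(1)$ by (19). This proves the claim.

Now (20) and (21) give
$$0=\int Z\cdot J\partial_y\Phi=-c_x\int\det\nabla\Phi=-\pi c_x.$$
Exchanging $x$ and $y$ in $\xi$ gives $c_y=0$. This contradicts $Z\ne0$. ∎

*Proof of Theorem 2.* Lemma 8 and Proposition 9 provide a non-real eigenvalue $\lambda$ for every small $h$, and $\lambda\to0$ by (18).

*The instability is oscillatory.* Suppose that $\lambda$ is purely imaginary along a sequence $h\to0$. The rotation $w(z)\mapsto J^{-1}w(Jz)$ commutes with $L$ and $J$, and its square is $-1$ on $\mathcal E$. We may take $w$ to be one of its eigenvectors. Then $Z=c(\partial_x\Phi\pm i\partial_y\Phi)$, and $K(Z,Z)=\mp2\pi|c|^2\ne0$.

For the weights of Lemma 1,
$$\operatorname{Re}Q(w,\omega^2w)=\operatorname{Re}\big(\lambda K(\omega w,\omega w)\big)=0,$$
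so (5) gives $\|\langle z\rangle^{3/4}w\|_E\lesssim1$. For $r\ge1$ we have $|Jw\cdot\bar w|\lesssim|\Phi\cdot w||w|$. The region $r\ge R$ therefore contributes $O(R^{-1/2})$ to $K(w,w)$. Thus $0=K(w,w)\to K(Z,Z)$, a contradiction.

*There is exactly one quartet.* Complex conjugation maps $\lambda$ to $-\bar\lambda$. The reflection in Lemma 8 anticommutes with $J$ and maps $\lambda$ to $-\lambda$. This gives four distinct eigenvalues.

Since $-iJL$ is symmetric for $Q$, the form $Q$ vanishes on the span of all generalized eigenvectors with $\operatorname{Im}\lambda>0$. By Lemma 8, the even ones span at most two dimensions.

If $w(-z)=-w(z)$, each component of $w$ is the sum of a function odd in $x$ and a function odd in $y$, orthogonal for $-\Delta_h-\eta$. By (3) and its analog for $v$, we get $Q\ge0$ on odd functions. An odd eigenvector with non-real $\lambda$ would have $Q(w)=0$ and hence $Lw=0$, which is impossible. So there are exactly four non-real eigenvalues, all simple.

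*Nonlinear instability.* The perturbation in $\psi=e^{-it}(\phi+w)$ obeys $\dot w=-JLw+O(\|w\|^2)$ in $\ell^2$. The bounded operator $-JL$ has spectrum in the open right half-plane. By the theorem of Daleckii and Krein [16, Ch. VII], these two facts imply that $w=0$ is Lyapunov unstable. ∎

## 5. Conclusions and Future Directions

On the infinite lattice, the on-site vortex of charge one has an oscillatory instability for every sufficiently large coupling. The unstable eigenvalues reach the origin only in the continuum limit. This establishes the strong-coupling part of the prediction of [1], in the range where finite lattices show restabilization.

The constant $C_1$ is not explicit, and the couplings between the numerical threshold of [1] and $C_1$ are not covered. Closing that gap would require the sign in Proposition 7 at all couplings and a version of Proposition 9 at finite frequency. We have also not determined the asymptotics of $\lambda$ or treated the charge $S=2$.

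## References

1. J. Cuevas, G. James, P. G. Kevrekidis and K. J. H. Law, *Vortex solutions of the discrete Gross-Pitaevskii equation*, arXiv:0803.3379.
2. J. J. Bramburger, J. Cuevas-Maraver and P. G. Kevrekidis, *Vortex pairs in the discrete nonlinear Schrödinger equation*, arXiv:1901.00941.
3. J. J. Bramburger, *Rotating wave solutions to lattice dynamical systems I, II*, arXiv:1603.02717 and arXiv:1805.12515.
4. M. Johansson and Yu. S. Kivshar, Phys. Rev. Lett. **82**, 85 (1999).
5. C. J. Lustri, P. G. Kevrekidis and D. E. Pelinovsky, *Exponential asymptotics for dark solitons of the discrete NLS model*, arXiv:2604.01979.
6. J. L. Friedman, Commun. Math. Phys. **63**, 243 (1978).
7. H. Takeuchi, M. Kobayashi and K. Kasamatsu, *Is a doubly quantized vortex dynamically unstable in uniform superfluids?*, arXiv:1710.10810.
8. L. Giacomelli and I. Carusotto, *Ergoregion instabilities in rotating two-dimensional Bose–Einstein condensates*, arXiv:1905.02447.
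9. H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).
10. X. Chen, C. M. Elliott and T. Qi, Proc. Roy. Soc. Edinburgh A **124**, 1075 (1994).
11. R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré Anal. Non Linéaire **11**, 427 (1994).
12. M. del Pino, P. Felmer and M. Kowalczyk, *Minimality and nondegeneracy of degree-one Ginzburg–Landau vortex as a Hardy's type inequality*, Int. Math. Res. Not. **2004**, 1511.
13. T. R. Akylas and T.-S. Yang, Stud. Appl. Math. **94**, 1 (1995).
14. M. Jenkinson and M. I. Weinstein, Nonlinearity **29**, 27 (2016).
15. D. V. Widder, *The Laplace Transform*, Princeton University Press (1941).
16. Ju. L. Daleckii and M. G. Krein, *Stability of Solutions of Differential Equations in Banach Space*, American Mathematical Society (1974).
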